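\documentclass{amsart}
\usepackage{amssymb,esint}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\po}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\esslim}{\operatorname*{ess\,lim}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Structure and Traces for Degenerate Parabolic Equations]{Structure and Strong Traces of Entropy Solutions of Anisotropic Degenerate Parabolic-Hyperbolic Equations}
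\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{degenerate parabolic equations, entropy solutions, strong traces, rectifiability, kinetic formulation}
\subjclass{Primary: 35K65, 35L65; Secondary: 35B65, 35L67, 28A75}

\begin{abstract}
We study bounded entropy solutions of degenerate parabolic-hyperbolic equations with a general non-negative diffusion matrix, in any dimension. Under a non-degeneracy condition which is also necessary, we prove that they have a $BV$-like structure. Their mean oscillation vanishes outside a rectifiable set of codimension one, and at almost every point of this set they jump, in a direction annihilated by the diffusion. For analytic coefficients, among others, they are continuous outside this set. For solutions with finite dissipation we also prove a strong trace property at $C^{1,1}$ boundaries, with no non-degeneracy condition. This property fails at some boundaries which are of class $C^{1,\alpha}$ for every $\alpha<1$.
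\end{abstract}

\maketitle

\section{Introduction}\label{S:1}

Let $U\subset\R^{1+d}$ be open, $d\ge1$. We study the fine properties of solutions $u:U\to[u_{\min},u_{\max}]$ of
\begin{equation}\label{e1.1}
u_t+\nabla_x\cdot\bff(u)=\nabla_x\cdot(B'(u)\nabla_xu),\qquad (t,x)\in U.
\end{equation}
Here $B'(\xi)$ is a non-negative symmetric matrix, and $\bff'$, $B'$ are bounded and continuous outside a finite set. No structure is imposed on $B'$. It may vanish on intervals, and its kernel may turn with $\xi$. We say that the coefficients are \emph{generically smooth} if they are $C^\infty$ on a dense open set of values of $\xi$. By an \emph{interval} we mean a compact subinterval of $[u_{\min},u_{\max}]$ of positive length.

We write
$$
n=d+1,\quad z=(t,x),\quad \nabla=\nabla_z,\quad F(\xi)=(\xi,\bff(\xi)),\quad a=F'.
$$
We regard $\s=\sqrt{B'}$ as an $n\times n$ matrix with zero first row and column, and denote its columns by $\s_i$.

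The symbol of \eqref{e1.1} is $\LL(\zeta,\xi)=i\,a(\xi)\cdot\zeta+|\s(\xi)\zeta|^2$. The equation is \emph{non-degenerate} if
\begin{equation}\label{e1.2}
\text{for no $\zeta\in\R^n\setminus\{0\}$ does $\LL(\zeta,\cdot)$ vanish a.e.\ on an interval.}
\end{equation}
Equation \eqref{e1.1} includes scalar conservation laws and the strongly degenerate isotropic models of sedimentation. It includes the class of Frid and Li \cite{FL}, where $x=(x',x'')$ and $B'(\xi)$ is comparable to $b'(\xi)^2$ times the projection on the variables $x''$. A different example is $d=2$, $\bff=0$, $B'(\xi)=(1,\xi)\otimes(1,\xi)$. It satisfies \eqref{e1.2}, although the diffusion has rank one.

The theory of \eqref{e1.1} began in the space $BV$ with Vol'pert and Hudjaev \cite{VH}; see also \cite{WY} for the jump conditions. There, jump sets and traces come with the function space. The general entropy solutions of Carrillo \cite{Ca} and of Chen and Perthame \cite{CP} need not be in $BV$, and one has to ask how much of this structure the equation itself enforces.

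For $B=0$ there are three basic results. Vasseur \cite{Va} proved the existence of strong boundary traces, and Panov \cite{Pv} removed the non-degeneracy assumption. De Lellis, Otto and Westdickenberg \cite{DOW} proved that there is a rectifiable jump set, outside of which the mean oscillation vanishes. Silvestre \cite{Si} proved continuity outside that set.

For $B\ne0$, traces were studied by Kwon \cite{Kw} in the isotropic case, and Erceg and Mitrovi\'c \cite{EM} obtained them at $t=0$. Frid and Li \cite[Theorem~1.2]{FL} obtained them for their class, under the conditions of Tadmor and Tao \cite{TT}, on boundaries $\po\Omega'\times\Omega''$, to which the diffusion is everywhere tangent. A stochastic version is in \cite{FLMNZ}. We know of no trace theorem for general $B'$ on curved boundaries, and of no counterpart of \cite{DOW} or \cite{Si} for \eqref{e1.1}. We prove counterparts of all three results.

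We use the kinetic formulation of \cite{LPT,CP}, with $\chi(z,\xi)=1_{\{u(z)>\xi\}}$.

\begin{definition}\label{D:1.1}
A measurable $u:U\to[u_{\min},u_{\max}]$ is a \emph{quasi-solution} of \eqref{e1.1} if the following hold in the sense of distributions on $U\times\R$.
\begin{enumerate}
\item[{\bf(i)}] (Regularity and chain rule) For some $g\in L^2_{\rm loc}(U;\R^n)$,
\begin{equation}\label{e1.3}
\s(\xi)\nabla\chi=g(z)\,\delta_{\xi=u(z)}.
\end{equation}
\item[{\bf(ii)}] (Kinetic equation) For some signed Radon measure $q$,
\begin{equation}\label{e1.4}
a(\xi)\cdot\nabla\chi-\s(\xi)^2:\nabla^2\chi=\po_\xi q.
\end{equation}
\end{enumerate}
It is an \emph{entropy solution} if, moreover, $q\ge|g|^2\delta_{\xi=u}$ and $q$ is supported in $U\times[u_{\min},u_{\max}]$.
\end{definition}

The latter are the bounded entropy solutions of \cite{CP}. We call a subset of $\R^n$ \emph{rectifiable} if it is covered, up to an $\HH^d$-null set, by countably many Lipschitz graphs of dimension $d$. Our first main result is the following.

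\begin{theorem}\label{T:1.1}
Assume \eqref{e1.2}, let the coefficients be generically smooth, and let $u$ be a quasi-solution. There is a rectifiable set $J\subset U$ with the following properties.
\begin{enumerate}
\item[(i)] At every $z\in U\setminus J$, $u$ has vanishing mean oscillation:
$$
\lim_{r\to0}\ \inf_{c\in\R}\fint_{|y|<r}|u(z+y)-c|\,dy=0.
$$
\item[(ii)] For $\HH^d$-a.e.\ $z\in J$ there are $u^-<u^+$ and a unit vector $\nu$ such that
$$
\lim_{r\to0}\fint_{|y|<r,\ \pm y\cdot\nu>0}|u(z+y)-u^\pm|\,dy=0,
$$
and $\s(\xi)\nu=0$ for a.e.\ $\xi\in(u^-,u^+)$.
\end{enumerate}
\end{theorem}

For an interval $I$ we set
$$
W_I=\operatorname{span}\{\s_i(\xi)\},\qquad Y_I=W_I+\operatorname{span}\{a(\xi)\},
$$
where $1\le i\le n$ and $\xi$ runs over the points of $I$ at which the coefficients are continuous. Thus \eqref{e1.2} says that $Y_I=\R^n$ for all $I$. We call $I$ \emph{uniform} if $W_{I'}=W_I$ and $Y_{I'}=Y_I$ for all intervals $I'\subset I$. By minimizing $\dim W_{I'}+\dim Y_{I'}$ we see that every interval contains a uniform one.

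\begin{theorem}\label{T:1.2}
In Theorem~\ref{T:1.1}, let $u$ be an entropy solution. Then $J$ can be chosen so that the following also hold.
\begin{enumerate}
\item[(i)] Suppose that each uniform interval $I=[k,l]$ satisfies $W_{[u_{\min},l]}=W_I$ or $W_{[k,u_{\max}]}=W_I$. Then every point of $U\setminus J$ is a Lebesgue point of $u$.
\item[(ii)] Suppose that $[u_{\min},u_{\max}]$ is uniform. Then a representative of $u$ is continuous at every point of $U\setminus J$. At $\HH^d$-a.e.\ point of $J$ the values $u^\pm$ are non-tangential limits, and
\begin{equation}\label{e1.5}
(F(k)-F(u^-))\cdot\nu\ge0\quad\text{for $u^-\le k\le u^+$},\qquad (F(u^+)-F(u^-))\cdot\nu=0.
\end{equation}
\end{enumerate}
\end{theorem}

Part (ii) applies whenever $B$ is analytic, and to the class of \cite{FL} when $b$ is strictly increasing. The relations \eqref{e1.5} are the Oleinik and Rankine-Hugoniot conditions, with no contribution from the diffusion. In the rank one example above they exclude all jumps, so entropy solutions are continuous $\HH^2$-a.e. Part (i) covers the class of \cite{FL}, and isotropic equations, when $b$ is strictly increasing on one interval and constant on either side of it, as in sedimentation.

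We turn to traces. Near a point of a Lipschitz boundary we may write
$$
U\cap\CO=\{\rho>0\}\cap\CO,\qquad \Gamma=\{\rho=0\}\cap\CO,\qquad \rho(z+se)=\rho(z)+s,
$$
with $\CO$ open, $e$ a unit vector and $\rho:\R^n\to\R$ Lipschitz. With $\nu=\nabla\rho/|\nabla\rho|$, we set
$$
\Theta(z,k)=\int_{u_{\min}}^k\big(|a(\xi)\cdot\nu(z)|+|\s(\xi)\nu(z)|\big)\,d\xi .
$$
We assume that
\begin{equation}\label{e1.6}
\begin{gathered}
\text{for each interval $I$, the orthogonal projection of $\nabla\rho$ on $W_I$}\\
\text{is either Lipschitz continuous or different from zero a.e.}
\end{gathered}
\end{equation}
This holds for every equation if $\rho\in C^{1,1}$.

\begin{theorem}\label{T:1.3}
Assume \eqref{e1.6}, and let $u$ be a quasi-solution with finite dissipation:
\begin{equation}\label{e1.7}
|q|\big((U\cap\CO)\times[u_{\min},u_{\max}]\big)+\int_{U\cap\CO}|g|^2\,dz<\infty .
\end{equation}
Then there is $u^\tau\in L^\infty(\Gamma)$ such that, for every compact $K\subset\Gamma$,
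$$
\esslim_{s\to0+}\int_K|\Theta(z,u(z+se))-\Theta(z,u^\tau(z))|\,d\HH^d(z)=0 .
$$
In particular, $F(u)\cdot\nu$ and $B(u)\nu_x$ have strong traces. If $\LL(\nu(z),\cdot)$ vanishes a.e.\ on no interval, for a.e.\ $z\in\Gamma$, then $u^\tau$ is a strong trace of $u$ itself.
\end{theorem}

Neither \eqref{e1.2} nor generic smoothness is assumed here. For conservation laws a Lipschitz boundary is enough. With anisotropic diffusion this is no longer so.

\begin{theorem}\label{T:1.4}
There are a function $\gamma\in\bigcap_{\alpha<1}C^{1,\alpha}(\R)$ and a smooth stationary solution $1\le u\le2$ of the non-degenerate equation
\begin{equation}\label{e1.8}
u_t+\po_{x_1}(u^2)=\po_{x_2}^2(u^2)\qquad\text{in }\{x_1>\gamma(x_2)\},
\end{equation}
which satisfies \eqref{e1.7} for all bounded $\CO$, and for which $u(t,\gamma(x_2)+s,x_2)$ has no essential limit as $s\to0+$, even in the weak sense.
\end{theorem}

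\begin{remark}\label{R:1.1}
If $\LL(\zeta,\cdot)=0$ on $I$, then $w(\zeta\cdot z)$ is an entropy solution with $q=0$ and $g=0$, for every measurable $w:\R\to I$. So \eqref{e1.2} is necessary in Theorem~\ref{T:1.1}, and $\Theta(z,u)$ cannot be replaced by $u$ in Theorem~\ref{T:1.3}.
\end{remark}

\begin{remark}\label{R:1.2}
Condition \eqref{e1.6} holds on every Lipschitz boundary if $B=0$, and on every Lipschitz cylinder $(0,T)\times\po\Omega$ if the diffusion is isotropic. In \cite[Theorem~1.2]{FL} the projection in \eqref{e1.6} is zero, and \eqref{e1.7} holds locally. There the Tadmor-Tao conditions can therefore be replaced by the requirement that $\bff\cdot\nu$ be constant on no interval. For $B=0$, our proof of Theorem~\ref{T:1.1} does not use generic smoothness. So it also extends \cite{DOW}, where the flux is more regular and the zeros of $a\cdot\zeta$ form a null set.
\end{remark}

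Let us say what we do not prove. We do not know whether the hypothesis in Theorem~\ref{T:1.2}(i) can be dropped. We also do not address whether the defect $q-|g|^2\delta_{\xi=u}$ is concentrated on $J$; for that question when $B=0$, see \cite{Si,AMT}.

The main difficulty is that \eqref{e1.1} has no scaling: the natural dilations depend on the level $\xi$. On a uniform interval there is one, and in the corresponding blow-up $g$ disappears. What remains is a system of first order equations, for which compactness is easy. Since $\chi$ is monotone in $\xi$, a dense family of such intervals determines $u$.

Section~\ref{S:2} collects the tools. Theorems~\ref{T:1.3} and~\ref{T:1.4} are proved in Section~\ref{S:3}, Theorem~\ref{T:1.1} in Section~\ref{S:4}, and Theorem~\ref{T:1.2} in Section~\ref{S:5}.

\section{Compactness and Scaling}\label{S:2}

We write $T_Iu=\min\{\max\{u,k\},l\}$ for $I=[k,l]$, and $\CI$ for the family of uniform intervals with rational endpoints. For $\psi\in C_c^1(\R)$ and bounded $b$, let $\la b\ra_\psi=\int\psi\,b\,\chi\,d\xi$. Relation \eqref{e1.3} extends to bounded Borel test functions of $\xi$. Hence
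\begin{equation}\label{e2.1}
\dv\la\s_i\ra_\psi=\psi(u)g_i,\qquad
\dv\big(\la a\ra_\psi-\psi(u)\s(u)g\big)=-\int\psi'(\xi)\,q(\cdot,d\xi).
\end{equation}

Let $b_i:I\to\R^n$ be finitely many bounded maps, continuous outside a finite set. We say that they \emph{generate} a subspace $E$ if, on every interval contained in $I$, their values at continuity points span $E$. The first lemma is a version for systems of Panov's compactness theorem \cite{Pv0}.

\begin{lemma}[{\em cf.} \cite{Pv0}]\label{L:2.1}
Let the $b_i$ generate $\R^n$, and let $v_j:\CO\to I$ be measurable. Suppose that, for each $i$ and each $\psi\in C_c^1(\intr I)$,
$$
\dv\int\psi\,b_i\,1_{\{v_j>\xi\}}\,d\xi=\dv G_j+\lambda_j,
$$
where $G_j\to0$ in $L^2_{\rm loc}(\CO)$ and the measures $\lambda_j$ are locally uniformly bounded. Then $(v_j)$ is precompact in $L^1_{\rm loc}(\CO)$.
\end{lemma}

\begin{proof}
Pass to a subsequence generating a Young measure, and let $\bar\chi(y,\xi)$ be the mass that it gives to $(\xi,\infty)$. Fix $\phi\in C_c^\infty(\CO)$ and set
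$$
w_j^\xi=\phi\,\big(1_{\{v_j>\xi\}}-\bar\chi(\cdot,\xi)\big),\qquad \Phi(\xi)=\int\phi^2\bar\chi(y,\xi)\,dy.
$$
Let $D\subset\intr I$ be the co-countable set where $\Phi$ and the $b_i$ are continuous. For $\xi,\xi'\in D$ we have $w_j^\xi\rightharpoonup0$ and, by monotonicity in $\xi$,
\begin{equation}\label{e2.2}
\limsup_j\|w_j^\xi-w_j^{\xi'}\|_{L^2}\le2|\Phi(\xi)-\Phi(\xi')|^{1/2}.
\end{equation}

The sequence $\dv\int\psi b_iw_j^\xi\,d\xi$ has fixed compact support and tends to $0$ weakly. It is bounded in $W^{-1,\infty}$ and precompact in $W^{-1,p}$ for $p>1$ close to $1$. By interpolation it tends to $0$ in $H^{-1}$. Since also $\widehat{w}_j^{\,\xi}\to0$ in $L^2_{\rm loc}$, we get
$$
\int\psi(\xi)\,b_i(\xi)\cdot\frac{\zeta}{|\zeta|}\,\widehat w_j^{\,\xi}(\zeta)\,d\xi\to0\quad\text{in }L^2(\R^n).
$$
Let $\psi$ concentrate at a point $\xi\in D$ and use \eqref{e2.2}. It follows that $\widehat w_j^{\,\xi}\to0$ in $L^2$ of the cone $\{|b_i(\xi)\cdot\zeta|\ge c|\zeta|\}$, for every $c>0$.

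Now fix $\xi_0\in D$. There is a basis $b_{i_1}(\xi_1),\dots,b_{i_n}(\xi_n)$ of $\R^n$ with all $\xi_p\in D$ as close to $\xi_0$ as we wish. For small $c$ the corresponding $n$ cones cover $\R^n$. Therefore
$$
\limsup_j\|w_j^{\xi_0}\|_{L^2}\le2\sum_{p=1}^n|\Phi(\xi_p)-\Phi(\xi_0)|^{1/2},
$$
which is arbitrarily small. So $w_j^\xi\to0$ in $L^2$ for all $\xi\in D$, and we integrate in $\xi$.
\end{proof}

The next observation goes back to \cite{DOW}.

\begin{lemma}\label{L:2.2}
Let $w:\R^n\to\R$ be measurable and $k<l$. Let $\mathcal B$ be a set of vectors $b$, each of which satisfies $b\cdot\nabla1_{\{w>\xi\}}\ge0$ for some $\xi\in(k,l)$. Let $C$ be the interior of the convex cone generated by $\mathcal B$.
\begin{enumerate}
\item[(i)] If $\{w>l\}$ has positive measure in every neighborhood of $y_0$, then $w>k$ a.e.\ in $y_0+C$. If $\{w\le k\}$ has this property, then $w\le l$ a.e.\ in $y_0-C$.
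\item[(ii)] In particular, if the $b_i$ generate $\R^n$ and $b_i(\xi)\cdot\nabla1_{\{w>\xi\}}=0$ for all $i$ and a.e.\ $\xi\in I$, then $T_Iw$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\eta\in C$ as $\sum t_pb_p$ with $t_p\ge0$, the levels being ordered as $\xi_1\ge\xi_2\ge\cdots$. For a.e.\ $y$,
$$
1_{\{w>l\}}(y)\le1_{\{w>\xi_1\}}(y+t_1b_1)\le1_{\{w>\xi_2\}}(y+t_1b_1+t_2b_2)\le\dots\le1_{\{w>k\}}(y+\eta).
$$
Since $C$ is open, (i) follows by Fubini's theorem. In (ii) we may take $C=\R^n$ for all $k<l$ in $I$.
\end{proof}

\begin{lemma}\label{L:2.3}
Let the $b_i$ be generically smooth and generate $E$. Then every interval in $I$ contains an interval $I_0$ on which the $b_i$ are smooth and
$$
\big|\{\xi\in I_0:\max_i|b_i(\xi)\cdot\zeta|\le\delta\}\big|\le C\delta^{1/n}\qquad\text{for all $\delta>0$ and $\zeta\in E$, $|\zeta|=1$}.
$$
\end{lemma}

\begin{proof}
Let $E_p(\xi)$ be spanned by the derivatives of order at most $p$ of the $b_i$ at $\xi$. Choose $I_0$ on which the $b_i$ are smooth and $E_0,\dots,E_{n+1}$ have constant dimension. For some $p\le n$ we have $E_p=E_{p+1}$. Then $E_p$ does not depend on $\xi$, and so it equals $E$. By compactness, $\max_{i,\,p\le n}|b_i^{(p)}(\xi)\cdot\zeta|\ge c>0$. The claim is now van der Corput's sublevel estimate; see \cite[Section~2.3]{Si}.
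\end{proof}

This lemma applies to the $\s_i$, because $\s$ is smooth wherever $B'$ is smooth and has locally constant rank.

Given $I$, let $W=W_I$ and let $\pi$ be the orthogonal projection on $W^\perp$. In an orthonormal basis adapted to $W^\perp\oplus W$, set
$$
S_r=r\pi+\sqrt r\,(1-\pi),\qquad Q_r=S_r[-1,1]^n,\qquad \beta=d-\tfrac12\dim W>0 .
$$
Then $\det S_r=r^{1+\beta}$. For a fixed $z$ we put $u_r(y)=u(z+S_ry)$ and $g_r(y)=\sqrt r\,g(z+S_ry)$. For a measure $\mu$, we let $\mu_r$ be $r^{-\beta}$ times its image in the variables $y$. In the range $\xi\in\intr I$, the triple $(u_r,g_r,q_r)$ satisfies \eqref{e1.3} and \eqref{e1.4} with the same $\s$ and with $a$ replaced by
\begin{equation}\label{e2.3}
a_r=\pi a+\sqrt r\,(1-\pi)a .
\end{equation}

Besicovitch's covering theorem holds for centered rectangles which are nested after translation \cite[Chapter~I]{Gu}. So arbitrary Radon measures can be differentiated along the boxes $z+Q_r$. We set
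$$
\theta^*_\mu(z)=\limsup_{r\to0}r^{-\beta}\mu(z+Q_r).
$$

\begin{lemma}\label{L:2.4}
Let $\mu\ge0$ be a Radon measure on $U$, and let $g\in L^2_{\rm loc}(U)$.
\begin{enumerate}
\item[(i)] The set $\{\theta_\mu^*=\infty\}$, and every $\mu$-null subset of $\{\theta^*_\mu>0\}$, is $\HH^d$-null.
\item[(ii)] For $\HH^d$-a.e.\ $z$ we have $g_r\to0$ in $L^2_{\rm loc}(\R^n)$.
\item[(iii)] Let $R_s=[-1,1]^{n-\dim W}\times[-s,s]^{\dim W}$. For $\HH^d$-a.e.\ $z$ there is $s_0>0$ such that $\fint_{R_s}|g_r|^2\le C/s$ whenever $\sqrt r\le s\le s_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $r\le1$, the box $Q_r$ is covered by $Cr^{\beta-d}$ balls of radius $r$. So Vitali's lemma gives $\HH^d(A)\le C\mu(A)/t$ for $A\subset\{\theta_\mu^*>t\}$, and (i) follows. The set $\{\theta^*_\mu>0\}$ is then Lebesgue-null. If $\mu=|g|^2dz$ it is also $\mu$-null, which gives (ii).

For (iii) we may suppose that $g\in L^2(\R^n)$. For $s=2^{-i}$, let $A_i$ be the set of $z$ such that, for some $r\le s^2$,
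$$
\int_{z+S_rR_s}|g|^2>\frac{|S_rR_s|}{rs}.
$$
Such a box has all its sides of length at least $r$, so it is covered by $C|S_rR_s|r^{-n}$ balls of radius $r$. Vitali's lemma, for fixed $s$, bounds the Hausdorff content $\HH^d_\infty(A_i)$ by $C2^{-i}\|g\|_{L^2}^2$. Hence $\HH^d$-a.e.\ point lies in only finitely many $A_i$.
\end{proof}

\section{Strong trace property}\label{S:3}

Here we prove Theorems~\ref{T:1.3} and~\ref{T:1.4}. The plan is Vasseur's \cite{Va}: one finds a weak trace of $\chi$, and shows by blow-up that it takes only the values $0$ and $1$. The parabolic blow-up is that of \cite{FL}. The idea of localizing in $\xi$ and discarding the directions in which the equation does not act comes from \cite{Pv}; see also \cite{EM}.

The new point concerns the part of the boundary to which the diffusion is tangent. It is now merely a closed set, perhaps without interior, and a diffusive flux which is only in $L^2$ crosses the boundary all around it. We isolate this set by a cut-off at the parabolic scale. This is where \eqref{e1.6} enters.

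\begin{proof}[Proof of Theorem~\ref{T:1.3}]
Let $\CA$ be the restriction of $|\nabla\rho|^{-1}\HH^d$ to $\Gamma$. In the coordinates $z+se$, Lebesgue measure is $d\CA\,ds$. There are four steps.

\medskip
Step \#1. (Reduction to an interval) Let $I\in\CI$ be such that the coefficients are continuous on $I$. We attach to it a field $b$ and subspaces $P\subset Y$ in one of two ways:
\begin{align*}
\text{(transversal case)}\quad & b=\s_i\ \text{for some $i$}, && P=\{0\}, && Y=W_I;\\
\text{(tangential case)}\quad & b=a, && P=W_I, && Y=Y_I.
\end{align*}
Let $N$ be the projection of $\nabla\rho$ on $P$, and set
$$
\Gamma_0=\{z\in\Gamma:N(z)=0\},\qquad \Gamma_*=\{z\in\Gamma_0: b(\xi)\cdot\nabla\rho(z)\ne0\ \text{for all }\xi\in I\}.
$$

{\em Claim \#1.} As $s\to0+$ outside a null set, $T_Iu(\cdot+se)$ converges locally in measure on $\Gamma_*$.

Let us see that this implies the theorem. Suppose that $\Theta(z,\cdot)$ is not constant on some interval. Then either some $\s_i\cdot\nu(z)$ is nowhere zero on a subinterval, or $\s\nu(z)=0$ a.e.\ and $a\cdot\nu(z)$ is nowhere zero on a subinterval. In both cases there is a pair $(I,b)$ with $I$ inside the given interval and $z\in\Gamma_*$.

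So, for a.e.\ $z$ and each $\ve>0$, there are finitely many pairs with $z\in\Gamma_*$ such that any two levels whose values of $\Theta(z,\cdot)$ differ by more than $\ve$ enclose one of their intervals. There are only countably many pairs in all. Claim~\#1 therefore shows that $\Theta(z,u(z+se))$ is Cauchy in measure on compact sets. We take for $u^\tau(z)$ the least level at which $\Theta(z,\cdot)$ equals the limit.

To prove the claim we may suppose that $\CA(\Gamma_*)>0$. Then $N$ is Lipschitz, by \eqref{e1.6}.

\medskip
Step \#2. (Weak trace) Fix $\psi\in C_c^1(\intr I)$. Let $X=\la b\ra_\psi-G$, where $G=0$ in the transversal case and $G=\psi(u)\s(u)g$ in the tangential case. Then $G$ takes values in $P$, and $\dv X$ is a finite measure by \eqref{e2.1}. Let $\varphi$ be a Lipschitz function with compact support in $\Gamma$, extended as a constant along $e$.

{\em Claim \#2.} The following function has an essential limit as $s\to0+$:
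$$
\Phi(s)=\int_{\Gamma_0}\varphi\,\la b\ra_\psi(z+se)\cdot\nabla\rho\,d\CA .
$$

Let $s_1<s_2$ be small Lebesgue points of $\Phi$. In the strip $\{s_1<\rho<s_2\}$ over $\supp\varphi$, set
$$
m=\min\{\rho-s_1,s_2-\rho\},\qquad \omega=\big(1-|N|^2/m\big)_+ .
$$
The gradient of $\omega$ vanishes a.e.\ outside $\{0<|N|^2<m\}$. Write $\nabla_P$ for the projection of $\nabla$ on $P$. Since $|\nabla_Pm|=|N|$, on that set we have
$$
|\nabla\omega|\le C\Big(\frac{|N|^2}{m^2}+\frac{|N|}{m}\Big),\qquad |\nabla_P\omega|\le C\frac{|N|}m .
$$
On a line parallel to $e$, $N$ is constant and $\int_{\{m>|N|^2\}}|N|^2m^{-2}\,ds\le2$. Hence
\begin{equation}\label{e3.1}
\int\big(|\nabla\omega|+|\nabla_P\omega|^2\big)\,dz\le C\CA\big(\supp\varphi\cap\{0<|N|^2<s_2\}\big),
\end{equation}
which tends to $0$ with $s_2$. Moreover, $|X\cdot\nabla\omega|\le C(|\nabla\omega|+|g||\nabla_P\omega|)$. So the total variation of $\dv(\omega\varphi X)$ in the strip tends to $0$ with $s_2$, uniformly in $s_1$. The same then holds for the variation on $(s_1,s_2)$ of
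$$
\tilde\Phi(s)=\int_\Gamma(\omega\varphi X)(z+se)\cdot\nabla\rho\,d\CA .
$$

Over $\Gamma_0$ we have $\omega=1$ and $G\cdot\nabla\rho=0$. Thus $\tilde\Phi-\Phi$ is the integral over $\{0<|N|^2<m\}$ of a function bounded by $C(1+\sqrt m\,|g|)$. By the Cauchy-Schwarz inequality, its means over $(s_1,s_1+\delta)$ and $(s_2-\delta,s_2)$ tend to $0$ with $\delta$. So $|\Phi(s_1)-\Phi(s_2)|$ is at most the variation of $\tilde\Phi$, and Claim~\#2 is proved.

Using countably many $\psi$ and $\varphi$, we find a bounded function $\tau$ such that
\begin{equation}\label{e3.2}
b(\xi)\cdot\nabla\rho(z)\,\chi(z+se,\xi)\overset{*}{\rightharpoonup}\tau(z,\xi)\quad\text{locally on }\Gamma_0\times I,
\end{equation}
as $s\to0+$ outside a null set.

From now on let $\omega=(1-|N|^2/\rho)_+$, which obeys the same bounds. Test $\dv(\omega X)$ with $\min\{\rho/\delta,1\}$ times a function in $C_c^1(\CO)$, and let $\delta\to0$. We obtain
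\begin{equation}\label{e3.3}
\dv(1_U\omega X)=\lambda_\psi+\Big(\int\psi\tau\,d\xi\Big)1_{\Gamma_0}\,\CA\qquad\text{in }\CO,
\end{equation}
where $\lambda_\psi$ is a locally finite measure on $\CO$ which does not charge $\Gamma$.

\medskip
Step \#3. (Blow-up) Write $Y=H\oplus P$ and $\R^n=Y\oplus Z$, with orthogonal sums, and use an adapted orthonormal basis. On $\Gamma_*$ the projection $\nu_H$ of $\nabla\rho$ on $H$ is not zero. Hence, up to a null set, $\Gamma_*$ is a countable union of compact sets $K$, each contained in a $C^1$ graph of bounded slope in the direction of some basis vector $e_*\in H$. Fix such a $K$.

Extend $v=T_Iu$ by $\min I$ outside $U$. Let $r_j\to0$. Choose $0<\ve_j\le r_j^2$ so small that $\|v(\cdot+\eta)-v\|_{L^1}\le r_j^2$ for $|\eta|\le\ve_j$, the norm being taken on a fixed neighborhood of $K$. Let $D_j$ be multiplication by $r_j$ on $H$, by $\sqrt{r_j}$ on $P$, and by $\ve_j$ on $Z$. For $z\in K$ we rescale by
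$$
v_j(y)=v(z+D_jy),\qquad X_j(y)=r_jD_j^{-1}X(z+D_jy).
$$
Accordingly, a measure is replaced by $r_j/\det D_j$ times its image in the variables $y$. All the fields in question take values in $Y$, so $\ve_j$ does not enter their coefficients.

Let $\Box=[-R,R]^n$. Projecting along $e_*$, we see that a translate of $D_j\Box$ meets $K$ in a set of measure at most $C_R\det D_j/r_j$. By Fubini's theorem, every measure $\lambda\ge0$ satisfies
\begin{equation}\label{e3.4}
\int_K\frac{r_j}{\det D_j}\,\lambda(z+D_j\Box)\,d\CA(z)\le C_R\,\lambda(K+D_j\Box).
\end{equation}
The right-hand side tends to $0$ if $\lambda$ is locally finite and $\lambda(K)=0$. Along a subsequence, the following therefore hold for a.e.\ $z\in K$ and all $\psi$ in a countable dense set.
\begin{enumerate}
\item[(a)] The rescalings of $|q|(\cdot\times I)$, $(|g|+|g|^2)\,dz$, $|\lambda_\psi|$ and $1_{\Gamma\setminus K}\CA$ tend to $0$ on compact sets.
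\item[(b)] For each basis vector $e'\in Z$, $\int_0^1|v_j(\cdot+te')-v_j|\,dt\to0$ in $L^1_{\rm loc}$.
\item[(c)] Locally uniformly, $r_j^{-1}|N(z+D_jy)|^2\to0$ and $r_j^{-1}\rho(z+D_jy)\to\nu_H(z)\cdot y$.
\item[(d)] The rescalings of $(\int\psi\tau\,d\xi)1_K\CA$ converge weakly to
$$
\Big(\int\psi(\xi)\tau(z,\xi)\,d\xi\Big)\,\delta(\nu_H(z)\cdot y).
$$
\end{enumerate}
Indeed, (a) is immediate. For (b), apply \eqref{e3.4} to $r_j^{-1}\int_0^1|v(\cdot+t\ve_je')-v|\,dt$, whose mass is at most $r_j$.

For (c), note that at a.e.\ point of $\{N=0\}$ both $\rho$ and $N$ are differentiable, the latter with zero derivative. A displacement of size $O(\sqrt{r_j})$ along $P$ then changes $\rho$ by $o(r_j)$.

For (d), project the measure along $e_*$. Its density on $e_*^\perp$ is $1_K\int\psi\tau\,d\xi/|\nu_H\cdot e_*|$. Translations are continuous in $L^1$, so along a subsequence the rescaled densities converge in $L^1_{\rm loc}$ to the value at $z$, for a.e.\ $z$. By (c), the rescaled sets $K$ approach the hyperplane $\{\nu_H(z)\cdot y=0\}$.

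\medskip
Step \#4. (The weak trace is an indicator function) Fix such a $z$, and denote projection on $H$ by a subscript. We apply Lemma~\ref{L:2.1} in the half-space $\{\nu_H\cdot y>0\}$. As fields we take the $\s_i$, the basis vectors of $Z$ and, in the tangential case, also $a_H$. They generate $\R^n$ because $I$ is uniform.

For $\s_i$ and $a_H$ the hypothesis follows from \eqref{e2.1} and (a). In particular, the rescaled diffusive flux $\sqrt{r_j}\,G(z+D_jy)$ tends to $0$ in $L^2_{\rm loc}$. For $e'\in Z$, put $w_j=\int\psi1_{\{v_j>\xi\}}d\xi$ and $\bar w_j=\int_0^1w_j(\cdot+te')\,dt$. Then $w_j-\bar w_j\to0$ by (b), and $e'\cdot\nabla\bar w_j$ is bounded.

So a subsequence of $v_j$ converges in $L^1_{\rm loc}(\R^n)$ to a function $w$, equal to $\min I$ on $\{\nu_H\cdot y<0\}$. By (c), the rescaled $\omega$ tends to $1$ on $\{\nu_H\cdot y>0\}$. The limit of \eqref{e3.3} is therefore
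$$
b_H(\xi)\cdot\nabla1_{\{w>\xi\}}=\tau(z,\xi)\,\delta(\nu_H\cdot y)\quad\text{in $\R^n$, for a.e.\ }\xi\in I.
$$
Since $b_H\cdot\nu_H=b\cdot\nabla\rho(z)\ne0$, we can integrate along $b_H(\xi)$. This gives
$$
1_{\{w>\xi\}}=\frac{\tau(z,\xi)}{b(\xi)\cdot\nabla\rho(z)}\quad\text{a.e.\ on }\{\nu_H\cdot y>0\}.
$$
By \eqref{e3.2}, the right-hand side is the weak limit of $\chi(z+se,\xi)$ on $\Gamma_*\times I$. It takes only the values $0$ and $1$, so the convergence is strong. Integrating in $\xi$ we obtain Claim~\#1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:1.4}]
A stationary $u$ solves \eqref{e1.8} when $v=u^2$ solves the heat equation $v_s=v_{yy}$, with $(s,y)=(x_1,x_2)$. For $j\ge2$ let $\ell_j=2^{-j^2}$ and $H_j=4^j\ell_j^2$, so that $H_{j+1}<H_j/2$. Take $\phi\in C_c^\infty((-1,1))$ with $0\le\phi\le1=\phi(0)$, and set
$$
\gamma(y)=\sum_{j\ge2}H_j\sum_{i\in\Z}\phi\Big(\frac{y-i\ell_j}{4^{-j}\ell_j}\Big).
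$$
The $j$-th term has $C^{1,\alpha}$ norm at most $C64^j\ell_j^{1-\alpha}$, which is summable for every $\alpha<1$. The function $\gamma$ is $1$-periodic, and it vanishes on a set of measure at least $5/6$ per period. The slits $\Sigma_j=\{s\le H_j,\ y\in\ell_j\Z\}$ lie outside $\{s>\gamma(y)\}$.

Let $h:(0,\infty)\to[0,1]$ be continuous, let it pass affinely from one of the values $0,1$ to the other on each $[H_j/2,H_j]$, and let it be locally constant elsewhere. Define $w_j$, $\ell_j$-periodic in $y$, as follows. It vanishes for $s\le H_j/2$. For $H_j/2<s\le H_j$ it solves $w_s-w_{yy}=-h'(s)$ between the slits $\Sigma_j$, with zero data on them. For $s>H_j$ it solves the heat equation on the line. The maximum principle and the energy identity give
$$
|w_j|\le\frac{\ell_j^2}{4H_j}=4^{-j-1},\qquad \int_0^\infty\!\!\int_0^1|\po_yw_j|^2\,dy\,ds\le4^{-j-1}.
$$

Thus $v=2+h+\sum_jw_j$ is caloric in $\{s>\gamma(y)\}$, takes values in $[1,4]$, and has $v_y\in L^2$ over a period. Then $u=\sqrt v$ is a smooth solution of \eqref{e1.8}, with $q=|g|^2\delta_{\xi=u}$, and \eqref{e1.7} holds. For $0<s\le H_j$ we have $|v-2-h(s)|\le4^{-j}$. So on $\{\gamma=0\}$ the function $u(t,s,x_2)$ is uniformly close to $\sqrt2$ and to $\sqrt3$ on alternating intervals of $s$ which accumulate at $0$.
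\end{proof}

\section{Structure of solutions to \eqref{e1.1}}\label{S:4}

In this section we prove Theorem~\ref{T:1.1}. We first work on one uniform interval, with the dilations $S_r$ of Section~\ref{S:2}. As in \cite{DOW}, the blow-ups of $q$ are products, and $\chi$ becomes monotone along characteristics. We do not classify these blow-ups first. We show that their measures obey a uniform lower bound, which already gives rectifiability. Afterwards we pass from the boxes $Q_r$ to Euclidean balls, and this allows us to put the different intervals together.

\begin{theorem}\label{T:4.1}
Let $u$ be a quasi-solution, let $I$ be uniform with $Y_I=\R^n$, and let $v=T_Iu$. Let $J_I$ be the set of $z\in U$ at which
$$
\limsup_{r\to0}\ \inf_{c\in\R}\fint_{z+Q_r}|v-c|>0 .
$$
Then $J_I$ is rectifiable. For $\HH^d$-a.e.\ $z\in J_I$ there are $v^-<v^+$ and a unit vector $\nu\perp W_I$ such that, as $r\to0$,
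\begin{equation}\label{e4.1}
v(z+S_ry)\to v^+1_{\{y\cdot\nu>0\}}+v^-1_{\{y\cdot\nu<0\}}\quad\text{in }L^1_{\rm loc}(\R^n).
\end{equation}
\end{theorem}

\begin{proof}
The fields $\pi a,\s_1,\dots,\s_n$ generate $\R^n$. Let $D$ be the set of points of $\intr I$ where they are continuous. Let $\mu=|q|(\cdot\times I)$, and disintegrate $q=\mu\otimes h_z$ on $U\times I$. The proof has five steps.

\medskip
Step \#1. (Blow-ups) By Lemma~\ref{L:2.4}, at $\HH^d$-a.e.\ $z\in J_I$ we have $\theta^*_\mu(z)<\infty$ and $g_r\to0$. By \eqref{e2.1}, \eqref{e2.3} and Lemma~\ref{L:2.1}, every sequence $r\to0$ then has a subsequence along which $v_r\to w$ in $L^1_{\rm loc}$ and $\mu_r\rightharpoonup\lambda$. We call $(w,\lambda)$ a blow-up.

Since $z\in J_I$, some blow-up has $w$ non-constant, and then $\lambda\ne0$ by Lemma~\ref{L:2.2}(ii). So $\theta^*_\mu(z)>0$. By Lemma~\ref{L:2.4}(i), after removing another $\HH^d$-null set, $z$ is a $\mu$-Lebesgue point of $z\mapsto\int\psi\,dh_z$ for every continuous $\psi$. Let $J_0$ be the set of the remaining points of $J_I$.

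Fix $z\in J_0$ and write $h=h_z$. Along each blow-up, $q_r\rightharpoonup\lambda\otimes h$. Therefore
\begin{equation}\label{e4.2}
\s(\xi)\nabla1_{\{w>\xi\}}=0,\qquad \pi a(\xi)\cdot\nabla1_{\{w>\xi\}}=h'(\xi)\,\lambda
\end{equation}
in $\R^n\times\intr I$. Testing this for a blow-up with $\lambda\ne0$, we see that $h'$ is a bounded function, right-continuous on $D$. It is not identically zero, by Lemma~\ref{L:2.2}(ii).

Following \cite{DOW}, we call any pair $w:\R^n\to I$, $\lambda\ge0$ which satisfies \eqref{e4.2} with this $h$ a \emph{split state}. By right-continuity, \eqref{e4.2} then holds for each $\xi\in D$. The class of split states is invariant under translations and under our rescalings.

\medskip
Step \#2. (Split states) Let $v^-<v^+$ be the infimum and the supremum of $\{\xi\in D:h'(\xi)\ne0\}$. For $v^-<k<l<v^+$, consider the vectors $\pm\s_i(\xi)$, together with those vectors $\pm\pi a(\xi)$ for which $\pm h'(\xi)\ge0$, where $\xi\in D\cap(k,l)$. Let $C_{kl}$ be the interior of the convex cone that they generate. It is non-empty, it satisfies $C_{kl}+W=C_{kl}$, and it is the same for all split states.

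{\em Claim \#1.} Let $(w,\lambda)$ be a split state and $y_0\in\supp\lambda$. Then $w>k$ a.e.\ in $y_0+C_{kl}$, $w\le l$ a.e.\ in $y_0-C_{kl}$, and $\supp\lambda$ meets neither cone.

Indeed, if $h'(\xi)\ne0$, then by \eqref{e4.2} the function $1_{\{w>\xi\}}$ is not constant in any neighborhood of a point of $\supp\lambda$. There are such levels both above $l$ and below $k$. So Lemma~\ref{L:2.2}(i) gives the two inequalities. The same two levels then show that $\lambda$ vanishes on the cones.

{\em Claim \#2.} There is $c_0>0$ such that $\lambda(y_0+Q_1)\ge c_0$ for all split states and all $y_0\in\supp\lambda$.

Otherwise there are split states with $0\in\supp\lambda_j$ and $\lambda_j(Q_1)\to0$. Rescale them by factors which tend to $0$ slowly enough. We may then suppose that $\lambda_j\to0$ on all compact sets. By Lemmas~\ref{L:2.1} and~\ref{L:2.2}(ii), a subsequence of $w_j$ converges to a constant. But for $v^-<k_0<k_1<k_2<k_3<v^+$, Claim~\#1 gives $w_j\le k_1$ on $-C_{k_0k_1}$ and $w_j>k_2$ on $C_{k_2k_3}$. This is a contradiction.

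\medskip
Step \#3. (Lower density) Let $\theta(r)=r^{-\beta}\mu(z+Q_r)$. We show that $\liminf_{r\to0}\theta(r)>0$.

Suppose that $\theta(R_j)\to0$ with $R_j\to0$. Fix $0<\ve<\min\{\theta_\mu^*(z),5^{-\beta}c_0\}$, and let
$$
r_j=\sup\{r<R_j:\theta(r)\ge\ve\}.
$$
Then $\theta(r_j)\ge\ve$, which forces $R_j/r_j\to\infty$. Also $\theta<\ve$ on $(r_j,R_j)$. A blow-up along $r_j$ thus has $\lambda(Q_1)\ge\ve$ and $\lambda(\intr Q_5)\le5^\beta\ve<c_0$. Since $Q_1+Q_1\subset\intr Q_5$, this contradicts Claim~\#2.

In particular, $0\in\supp\lambda$ for every blow-up at every point of $J_0$.

\medskip
Step \#4. (Rectifiability) For a unit vector $e\in W^\perp$ and $0<\ve<1/n$, let $K$ be the set of $z\in J_0$ such that
$$
\mu(z+Q_r)\ge\ve r^\beta\ \text{ for }r\le\ve,\qquad e+Q_\ve\subset C_{kl}\ \text{ for some }k,l .
$$
Countably many of these sets cover $J_0$. The first condition has the following consequence. If $z,z_j\in K$ and $S_{r_j}^{-1}(z_j-z)\to y$, then $y\in\supp\lambda$ for every blow-up at $z$ along $r_j$.

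Let $z\in K$. We assert that all $\tilde z\in K$ close enough to $z$ satisfy
\begin{equation}\label{e4.3}
\tilde z-z\notin te+Q_{\ve|t|}\qquad\text{for all }t\ne0 .
\end{equation}
If not, a blow-up at the scales $|t|$ would have in its support both $0$ and a point of $\pm C_{kl}$, against Claim~\#1.

So $K$ is a countable union of sets $K'$ of small diameter in which \eqref{e4.3} holds for all pairs of points. Each $K'$ is a Lipschitz graph over a subset $\hat K'$ of $e^\perp$. Hence $J_I$ is rectifiable.

\medskip
Step \#5. (Uniqueness of the blow-up) For $\HH^d$-a.e.\ $z\in K'$, the projection of $z$ is a point of outer density one of $\hat K'$ with respect to the sets $Q_r\cap e^\perp$. Let $(w,\lambda)$ be a blow-up at such a point, and let $\Sigma=\supp\lambda$. By \eqref{e4.3} and the observation preceding it, $\Sigma$ meets every line parallel to $e$. By Claim~\#1, $\Sigma$ is then a Lipschitz graph over the whole of $e^\perp$.

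Now take any $v^-<k<l<v^+$ and any $e'\in C_{kl}$. By Claim~\#1, projection along $e'$ is bi-Lipschitz on $\Sigma$. Its image is closed, and it is open by invariance of domain. So it is a whole hyperplane, and the two components of $\R^n\setminus\Sigma$ are $\Sigma\pm(0,\infty)e'$. On one of them $w>k$, and on the other $w\le l$. Letting $k\to v^+$, and separately $l\to v^-$, we find that $w\ge v^+$ on one component $E$ and $w\le v^-$ on the other.

Outside $[v^-,v^+]$ we have $h'=0$. So, by Lemma~\ref{L:2.2}(ii), $\max\{w,v^+\}$ and $\min\{w,v^-\}$ are constant. Therefore $w=v^-+(v^+-v^-)1_E$.

For $\xi\in D\cap(v^-,v^+)$, \eqref{e4.2} is now a linear system of full rank for $\nabla1_E$. It gives $\nabla1_E=p\lambda$, where $p\perp W$ is determined by
\begin{equation}\label{e4.4}
a(\xi)\cdot p=h'(\xi)\qquad\text{for }\xi\in D\cap(v^-,v^+).
\end{equation}
Thus $p\ne0$ and $E$ is a half-space. Since $0\in\Sigma$, we have $E=\{y\cdot p>0\}$. Both $v^\pm$ and $p$ depend only on $h_z$. So the blow-up is unique, and \eqref{e4.1} holds with $\nu=p/|p|$.
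\end{proof}

When $W\ne\{0\}$, a ball of radius $r$ fills a vanishing fraction of $Q_r$. So the next lemma needs the equation.

\begin{lemma}\label{L:4.1}
Let $I$ be uniform and let $B$ be generically smooth. There is an $\HH^d$-null set $\CN_I$ with the following property. If $z\notin\CN_I$, $r_j\to0$ and $T_Iu(z+S_{r_j}y)\to w(\pi y)$ in $L^1(Q_1)$, then also $T_Iu(z+r_jy)\to w(\pi y)$ in $L^1(Q_1)$.
\end{lemma}

\begin{proof}
We may suppose that $W\ne\{0\}$. Let $\CN_I$ be the exceptional set in Lemma~\ref{L:2.4}(iii). Let $I_0\subset I$ be any interval given by Lemma~\ref{L:2.3} for the $\s_i$. Write $y=(y',y'')\in W^\perp\times W$, with $y'$ always in the unit cube.

Let $K\in C_c^\infty(W)$ be a probability density which is positive on $[-1,1]^{\dim W}$, and let $K_s$ be its dilation to the scale $s$. With convolution in $y''$ only, set
$$
M_s(y,\xi)=K_s*1_{\{u_r>\xi\}}(y).
$$
Let $\alpha=1/(16n^2)$, and fix $C_0$ so large that $\supp K_{2s}\subset\{|y''|\le C_0s\}$.

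{\em Claim.} For small $s\ge\sqrt r$ there is $E_s(y')\ge0$, with $\int E_s\,dy'\le Cs^{1/8}$, such that for a.e.\ $y'$
\begin{equation}\label{e4.5}
M_s(y',\eta,\xi+s^\alpha)\le M_s(y',\tilde\eta,\xi)+E_s(y'),
\end{equation}
whenever $[\xi,\xi+s^\alpha]\subset I_0$ and $|\eta|,|\tilde\eta|\le C_0s$.

Put $\ell=s^\alpha$ and $\delta=s^{1/4}\le\ell/2$. By Lemma~\ref{L:2.3} and duality, the convex hull of the values of the $\pm\s_i$ on $[\xi,\xi+\ell/2]$ contains the ball of radius $c\ell^n$ in $W$. So we can write
$$
\tilde\eta-\eta=\sum_pt_p\s_{i_p}(\xi_p),\qquad \xi+\ell/2\ge\xi_1\ge\xi_2\ge\dots\ge\xi,\qquad \sum_p|t_p|\le C\ell^{-n}s .
$$
The function $\bar M(y,k)=\delta^{-1}\int_k^{k+\delta}M_s(y,\cdot)$ is non-increasing in $k$. By \eqref{e1.3} and the smoothness of $\s$ on $I_0$,
$$
|\s_i(k)\cdot\nabla\bar M(y,k)|\le\delta^{-1}K_s*|g_r|(y)+C\delta/s .
$$
We go from $\eta$ to $\tilde\eta$ along the segments $t_p\s_{i_p}(\xi_p)$, lowering the level at each corner as in Lemma~\ref{L:2.2}. This gives \eqref{e4.5} with
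$$
E_s(y')=C\ell^{-n}\Big(\delta+\frac{s^{1-\dim W}}{\delta}\int_{|y''|\le C\ell^{-n}s}|g_r|\,dy''\Big).
$$
By Lemma~\ref{L:2.4}(iii), $\int E_s\,dy'\le C\ell^{-n-n^2}s^{1/4}\le Cs^{1/8}$. The claim is proved.

We have $K_{2s}*M_s=K_s*M_{2s}$. Averaging \eqref{e4.5} at the scales $s$ and $2s$, we therefore get
$$
M_s(y',0,\xi+s^\alpha+(2s)^\alpha)\le M_{2s}(y',0,\xi)+E_s+E_{2s},
$$
and the same inequality with $M_s$ and $M_{2s}$ exchanged.

Fix $k<l$ in $I_0$ and a small $\ve>0$. We iterate over the scales $s=2^i\sqrt r$ until we reach some $s_1\in(\ve/2,\ve]$. The total loss in the level is at most $C\ve^\alpha<l-k$. Hence, at $y''=0$,
$$
\int\big(M_{\sqrt r}(\cdot,l)-M_{s_1}(\cdot,k)\big)_+dy'+\int\big(M_{s_1}(\cdot,l)-M_{\sqrt r}(\cdot,k)\big)_+dy'\le C\ve^{1/8}.
$$
Let $r=r_j\to0$ and then $\ve\to0$. We find that $M_{\sqrt{r_j}}(\cdot,0,l)\to0$ on $\{w<k\}$ and $M_{\sqrt{r_j}}(\cdot,0,k)\to1$ on $\{w>l\}$, in $L^1$.

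Finally, $M_{\sqrt r}(y',0,\xi)$ is an average in $y''$ of $1_{\{u(z+ry)>\xi\}}$, with a fixed weight which is positive on the unit cube. Pairs $k<l$ as above can be found in every subinterval of $I$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:1.1}]
Let $\CN$ be the union, over $I\in\CI$, of the sets $\CN_I$ and of the exceptional sets in Theorem~\ref{T:4.1}. The set
\begin{equation}\label{e4.6}
J=\CN\cup\bigcup_{I\in\CI}J_I
\end{equation}
is rectifiable.

Let $z\notin\CN$ and $r_j\to0$. By Theorem~\ref{T:4.1} and Lemma~\ref{L:4.1}, along a subsequence $T_Iu(z+r_jy)$ converges on the unit ball for every $I\in\CI$. The limit is constant if $z\notin J_I$. Otherwise it is the jump \eqref{e4.1}, whose data we denote by $v_I^\pm$ and $\nu_I$. For each $\ve>0$ there are finitely many $I\in\CI$ such that every interval of length $\ve$ contains one of them. Hence $u(z+r_jy)$ converges in $L^1$ to some $w$.

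If $z\notin J$, all the $T_Iw$ are constant, and so is $w$. This gives (i).

If $z\in J\setminus\CN$, the half-balls $\{y\cdot\nu_I>0\}$ are superlevel sets of $w$. So they are nested, and therefore they coincide. Call their normal $\nu$. On each half-ball all the $T_Iw$ are constant, so $w$ takes two values $u^-<u^+$. Every $I\in\CI$ between these values has $z\in J_I$. Therefore
$$
u^+=\sup\{v_I^+:z\in J_I\},\qquad u^-=\inf\{v_I^-:z\in J_I\},
$$
and $w$ does not depend on the sequence. Each such $I$ also has $\nu\perp W_I$. These intervals are dense in $(u^-,u^+)$, so $\s(\xi)\nu=0$ at all continuity points in between. This gives (ii).
\end{proof}

\section{Continuity of solutions to \eqref{e1.1}}\label{S:5}

It remains to prove Theorem~\ref{T:1.2}. The sign of $q$ is used here for the first time. We combine velocity averaging with De Giorgi's iteration, as Silvestre \cite{Si} did for $B=0$. The averaging is based on the usual resolvent decomposition (see, e.g., \cite{BD}). Gaussian bounds for the resolvent take the place of the conditions of \cite{TT}.

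\begin{lemma}\label{L:5.1}
Let $u$ be an entropy solution, under the hypotheses of Theorem~\ref{T:1.1}. Let $I=[k,l]$ be uniform, with $W_{[k,u_{\max}]}=W_I$. There is $\ve>0$ such that, if $r\le1$ and $z+Q_{4r}\subset U$, then
$$
|\{u>k\}\cap(z+Q_{4r})|\le\ve|Q_r|\quad\Longrightarrow\quad u\le l\ \text{ a.e.\ in }z+Q_r .
$$
\end{lemma}

\begin{proof}
We work with $u_r$, and drop the index on $u$ and $q$. For all $\xi>k$ the kinetic equation reads $L\chi=\po_\xi q$, where $L=a_r\cdot\nabla-\s^2:\nabla^2$ has bounded coefficients. All constants below are independent of $r$.

Shrinking $I$, we may suppose that Lemma~\ref{L:2.3} holds on $I$ both for the $\s_i$, with $E=W$, and for $\pi a$, with $E=W^\perp$. The symbol $\LL_r$ of $L$ then satisfies
\begin{equation}\label{e5.1}
|\{\xi\in I:|\LL_r(\zeta,\xi)|\le\delta|\zeta|\}|\le C\delta^{1/(4n)}\qquad\text{for }|\zeta|\ge1 .
\end{equation}
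To see this, use the estimate for $\s$ if $|\zeta-\pi\zeta|\ge\delta^{1/4}|\zeta|$, and the estimate for $\pi a$ otherwise.

For $p\ge0$ set
$$
k_p=l-2^{-p}(l-k),\qquad \Box_p=(1+2^{-p})[-1,1]^n,\qquad V_p=|\{u>k_p\}\cap\Box_p|.
$$
Take a cut-off $\phi$ equal to $1$ on $\Box_{p+1}$, and a cut-off $\tilde\phi$ equal to $1$ on $\supp\phi$ and supported in $\Box_p$. Take $0\le\psi\in C_c^1((k_p,k_{p+1}))$ with $\int\psi=1$. These functions, and the derivatives that we use, may be assumed bounded by $C^{p+1}$.

Test the equation with $\tilde\phi(y)\int_{-\infty}^\xi(\psi+|\psi'|)$. Since $q\ge0$, we get
\begin{equation}\label{e5.2}
\int\phi\,(\psi+|\psi'|)\,dq\le C^{p+1}V_p .
\end{equation}
We also have
\begin{equation}\label{e5.3}
L(\phi\chi)=\po_\xi(\phi q)+\chi\,(a_r\cdot\nabla\phi+\s^2:\nabla^2\phi)-2\dv(\chi\,\s^2\nabla\phi).
\end{equation}

Let $\Delta_\Lambda$ be the Littlewood-Paley projection on a dyadic frequency $\Lambda\ge2$. Set $\lambda=\Lambda^{5/6}$ and
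$$
R=(\lambda+L)^{-1}=\int_0^\infty e^{-\lambda t}e^{-tL}\,dt.
$$
For fixed $\xi$, $e^{-tL}f(y)$ is the mean of $f(y-ta_r+\sqrt{2t}\,\s\eta)$ over a standard Gaussian vector $\eta$. Integration by parts in $\eta$ shows that $\s\nabla e^{-tL}$ has norm at most $Ct^{-1/2}$ on $L^1$. So, in the operator norm of $L^1$,
$$
\|R\|\le\lambda^{-1},\qquad \|\s\nabla R\|\le C\lambda^{-1/2}.
$$
Since $\po_\xi R=-\big(a_r'\cdot\nabla-2(\s'\nabla)\cdot(\s\nabla)\big)R^2$, it follows that
$$
\|\Delta_\Lambda\po_\xi R\|\le C\Lambda\lambda^{-3/2}=C\Lambda^{-1/4}.
$$

Let $w=\int\psi\phi\chi\,d\xi$, and split
$$
\Delta_\Lambda w=\int\psi\,\lambda R\Delta_\Lambda(\phi\chi)\,d\xi+\int\psi\,R\Delta_\Lambda L(\phi\chi)\,d\xi=:w_\Lambda^1+w_\Lambda^2 .
$$
By \eqref{e5.2}, \eqref{e5.3} and an integration by parts in $\xi$,
$$
\|w_\Lambda^2\|_{L^1}\le C^{p+1}\Lambda^{-1/4}V_p .
$$
By the Plancherel and Cauchy-Schwarz inequalities,
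$$
\|w^1_\Lambda\|_{L^2}^2\le C^{p+1}V_p\sup_{|\zeta|\sim\Lambda}\int_I\frac{\lambda^2\,d\xi}{|\lambda+\LL_r(\zeta,\xi)|^2}\le C^{p+1}\Lambda^{-\kappa}V_p,\qquad\kappa=\frac1{48n}.
$$
For the last bound we split the integral at $|\LL_r|=\Lambda^{11/12}$ and used \eqref{e5.1}.

For dyadic $\Lambda_0$ we have $|w-\sum_{\Lambda\ge\Lambda_0}\Delta_\Lambda w|\le C\Lambda_0^n\|w\|_{L^1}\le C\Lambda_0^nV_p$. If $V_p>0$, we choose $\Lambda_0\sim cV_p^{-1/n}$ so that this is at most $1/3$. On $\{u>k_{p+1}\}\cap\Box_{p+1}$ we have $w=1$. So Chebyshev's inequality gives
$$
V_{p+1}\le C^{p+1}\Lambda_0^{-\kappa}V_p\le C^{p+1}V_p^{1+\kappa/n}.
$$
Hence $V_p\to0$ if $V_0$ is small enough.
\end{proof}

Applied to $-u$, the lemma gives the corresponding lower bound when $W_{[u_{\min},l]}=W_I$.

\begin{proof}[Proof of Theorem~\ref{T:1.2}]
Let $J$ be given by \eqref{e4.6}. Take $z\notin J$ and $I\in\CI$, and suppose that $W_{[\min I,u_{\max}]}=W_I$. Put
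$$
v=T_Iu,\qquad c=\liminf_{r\to0}\fint_{z+Q_r}v.
$$
Let $c<k<l\le\max I$. Since $z\notin J_I$, the density of $\{u>k\}$ in $z+Q_r$ tends to $0$ along a sequence. By Lemma~\ref{L:5.1}, $v\le l$ near $z$. Thus the essential upper limit of $v$ at $z$ is at most $c$, and consequently $\fint_{z+Q_r}|v-c|\to0$. If instead $W_{[u_{\min},\max I]}=W_I$, the same argument applies from below.

Under the hypothesis of (i), one of these two cases occurs for every $I\in\CI$. By Lemma~\ref{L:4.1}, $z$ is a Lebesgue point of every $T_Iu$, and hence of $u$.

Under the hypothesis of (ii), both cases occur. So every $T_Iu$ has an essential limit at $z$, and hence so has $u$. The essential upper limit of $u$ is then a representative which is continuous at all these points.

For the rest of (ii), take $I=[u_{\min},u_{\max}]$. All intervals now have the same boxes, so $J\setminus\CN\subset J_I$. Thus \eqref{e4.1} holds for $u$ at $\HH^d$-a.e.\ $z\in J$. We apply Lemma~\ref{L:5.1} and its counterpart in small boxes of the variables $y$. They show that the convergence in \eqref{e4.1} is locally uniform on $\{y\cdot\nu\ne0\}$.

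Suppose that $\pm\eta\cdot\nu\ge\delta|\eta|$ and $r=|\eta|\le1$. Then $y=S_r^{-1}\eta$ satisfies $|y|\le1$ and $\pm y\cdot\nu\ge\delta$, because $\nu\perp W$. So $v^\pm$ are non-tangential limits, and $v^\pm=u^\pm$.

Finally, $q$ is supported in $U\times I$, so the rescaled equation and its limit \eqref{e4.2} hold on $\R^n\times\R$. By \eqref{e4.4},
$$
h'=(a\cdot p)\,1_{(u^-,u^+)}\quad\text{as distributions on }\R.
$$
Since $h$ is non-negative and has compact support, this is \eqref{e1.5}.
\end{proof}

\end{document}
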